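\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Do matroids satisfy the reverse Khovanskii--Teissier inequality?}
\author{Claude}
\date{Autonomous unpublished manuscript}

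\begin{document}

\begin{abstract}
The reverse Khovanskii--Teissier inequality holds for nef divisors on every projective variety. We show that it fails for ample classes in Chow rings of matroids. It fails in every dimension $d\ge3$ and for every $0<k<d$, by a factor exponential in $\min(k,d-k)$. In particular, Siu's numerical criterion for bigness is false for matroids, and there are tropical linear spaces whose tropical volume polynomials in three variables are not limits of algebraic volume polynomials. We also determine what remains true in rank four: among the six relevant intersection numbers, every monomial inequality that is sharp on $\PP^2\times\PP^1$ is a consequence of the Hodge index theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intersection numbers of nef divisors obey two basic kinds of inequalities. The first kind comes from the Hodge index theorem, and it is summarized by the theorem of Br\"and\'en and Huh that volume polynomials are \emph{Lorentzian} \cite{BH}. The second kind comes from the existence of sections, or of solutions to Monge--Amp\`ere equations. Its main representative is the \emph{reverse Khovanskii--Teissier inequality}, which grew out of work of Xiao \cite{Xiao} and Popovici \cite{Pop}.

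\begin{theorem}[Lehmann -- Xiao \cite{LX}, Jiang -- Li \cite{JL}]\label{thm_rkt}
Let $L,D,F$ be nef classes on a $d$-dimensional compact K\"ahler manifold, or on a $d$-dimensional irreducible projective variety over an algebraically closed field. For every $0<k<d$, we have
\begin{equation}\label{eq_rkt}
(L^d)\,(F^kD^{d-k})\;\le\;\binom dk\,(F^kL^{d-k})\,(L^kD^{d-k}).
\end{equation}
\end{theorem}

The case $k=1$ is the numerical content of Siu's theorem that $L-F$ is big whenever $(L^d)>d\,(L^{d-1}F)$ \cite[Theorem~2.2.15]{Laz}. Inequality \eqref{eq_rkt} is also the standard way to show that a Lorentzian polynomial is not a volume polynomial (see \cite[Example~14]{HuhICM}, \cite{HuhVolume}). Huh, Micha{\l}ek, Wang, and Xiao \cite{HMWX} recently placed it in a large family of correlation inequalities.

\medskip

Inequalities of the first kind hold for all matroids. The Chow ring of a matroid satisfies the K\"ahler package \cite{AHK}, and deeper results such as the decomposition theorem also have matroid versions \cite{BHMPW,AHL}. Cid-Ruiz \cite{CR} studied the \emph{tropical volume polynomial} ${\rm tvol}_{\Gamma,\underline\Lambda}$, whose normalized coefficients are the stable intersection numbers of a tropical variety $\Gamma\subset\RR^{m_1}\times\cdots\times\RR^{m_p}$ with pullbacks of positive tropical divisors $\Lambda_i\subset\RR^{m_i}$. He showed that it is Lorentzian for augmented Bergman fans, and that it need not be Lorentzian for more general tropical varieties (compare \cite{BabaeeHuh}). This leads to the question of the title: \emph{do matroids also satisfy the inequalities of the second kind?}

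There is evidence for a positive answer. Theorem~\ref{thm_rkt} covers realizable matroids. For the basis generating polynomial of an arbitrary matroid, the inequality follows from multiple symmetric basis exchange (see \cite[\S1]{HMWX}). Finally, Hu and Xiao \cite{HX} proved \eqref{eq_rkt} for all Lorentzian polynomials with the larger constant $2^{k(d-k)}$, which settles the case $d=2$. Our first result shows that the answer is negative in all other cases.

\begin{headthm}\label{thmA}
There is a constant $\gamma>1$ with the following property. Let $d\ge3$, $0<k<d$, and $r=\min\big(k,d-k,\lfloor d/3\rfloor\big)$. Then there are a matroid $M$ of rank $d+1$ and ample classes $L,D,F$ in its Chow ring such that
$$
(L^d)\,(F^kD^{d-k})\;>\;\gamma^{\,r}\binom dk\,(F^kL^{d-k})\,(L^kD^{d-k}).
$$
\end{headthm}

As in \cite{AHK}, an ample class is the class of a strictly convex piecewise linear function on the Bergman fan. Taking $k=1$ and rescaling $F$, we obtain ample classes with
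$$
(L^d)>d\,(L^{d-1}F)\qquad\text{and}\qquad\big((L-F)D^{d-1}\big)<0.
$$
Thus Siu's criterion fails for any notion of bigness under which big classes pair nonnegatively with products of ample classes. For tropical multidegrees, we get the following consequence.

\begin{headcor}\label{corB}
For every $d\ge3$, there are a $d$-dimensional tropical linear space $\Gamma\subset\RR^n\times\RR^n\times\RR^n$ and positive tropical divisors $\underline\Lambda=\Lambda_1,\Lambda_2,\Lambda_3$ such that ${\rm tvol}_{\Gamma,\underline\Lambda}$ is Lorentzian, but is not a limit of positive multiples of volume polynomials of nef classes on irreducible projective varieties, over any algebraically closed fields, or on compact K\"ahler manifolds.
\end{headcor}

We next ask how much of \eqref{eq_rkt} can be saved when $d=3$. The inequality and the Hodge index inequalities surrounding it involve the six numbers
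$$
a_i:=\tfrac1i\,(L^iD^{3-i})\quad(i=1,2,3),\qquad b_i:=(FL^iD^{2-i})\quad(i=0,1,2).
$$
All six equal $1$ in the basic equality case of \eqref{eq_rkt}, where $D$ and $F$ are the hyperplane classes of $\PP^2\times\PP^1$ and $L=D+F$. Set
$$
R_1:=\frac{a_1b_1}{a_2b_0},\qquad R_2:=\frac{b_1^2}{b_0b_2},\qquad R_3:=\frac{a_2^4\,b_2^2}{a_1a_3^3\,b_1^2}.
$$
Our second result lists all monomial inequalities in these numbers that hold for matroids and are sharp on $\PP^2\times\PP^1$. Here we allow arbitrary tropical fan divisors, so the convex functions may be linear only on a refinement of the Bergman fan.

\begin{headthm}\label{thmC}
Consider all triples $L,D,F$ of convex functions on Bergman fans of rank-four matroids for which the numbers $a_i,b_i$ are positive.
\begin{enumerate}[\rm (i)]
\item Every such triple satisfies $R_1,R_2,R_3\ge1$.
\item A monomial in the $a_i,b_i$ with real exponents is at least $1$ on all such triples if and only if it equals $R_1^{e_1}R_2^{e_2}R_3^{e_3}$ with $e_1,e_2,e_3\ge0$.
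\item Every such triple satisfies
$$
(L^3)\,(FD^2)\;\le\;3\,R_2^{1/3}\,(FL^2)\,(LD^2),
$$
and the exponent $1/3$ cannot be lowered.
\end{enumerate}
\end{headthm}

Part (i) holds for every Lorentzian cubic. The content of the theorem is part (ii): in this family of inequalities, matroids satisfy nothing beyond the Hodge index theorem. For projective varieties, the exponent in part (iii) can be taken to be $0$.

\medskip

Both theorems come from one construction. Think of the elements of a rank-four matroid as planes in $\PP^3$. Three unions of $K$ general planes span a net $D$ with $K^3$ base points, and this net defines a fibration over $\PP^2$. If $F$ is a pencil, then $L=D+mF$ gives equality in \eqref{eq_rkt}. A line through $K$ base points lies in a fiber. We perturb $L$ by blowing up a union of such lines. Inequality \eqref{eq_rkt} then says that these lines meet each other only about $K$ times each, on average. The matroid axioms impose no such bound. The work lies in building the matroid so that the perturbed class is still convex.

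The closest earlier idea known to us is due to Guth and Suk \cite{GS}, who used sets without arithmetic progressions, in the manner of Ruzsa and Szemer\'edi \cite{RS}, to show that the joints theorem fails for matroids. We use such sets for a similar purpose in Section~\ref{sect_failure}. For lines in an actual projective space, intersection-theoretic incidence bounds were obtained by Koll\'ar \cite{Kol}.

Our constant $\gamma$ is very close to $1$, and we do not settle the following.

\begin{question}
What is the best constant in \eqref{eq_rkt} for matroids? For $d=3$, it lies in the interval $(3,4]$. Does \eqref{eq_rkt} hold on the smaller cone of classes given by submodular functions?
\end{question}

Our examples also leave open the conjecture of \cite{HMWX} on correlations among bases of arbitrary matroids.

\medskip
\noindent\textbf{Convention.}
Matroids are finite and simple, and a flat of rank $i$ is called an \emph{$i$-flat}. Piecewise linear functions have rational slopes.

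\medskip
\noindent\textbf{Outline.}
Section~\ref{sect_bergman} collects tools for Bergman fans of rank four. Section~\ref{sect_config} attaches a matroid and three classes to a combinatorial configuration. Section~\ref{sect_failure} proves Theorem~\ref{thmA} and Corollary~\ref{corB}, and Section~\ref{sect_sharp} proves Theorem~\ref{thmC}.

\section{Convex functions on Bergman fans}\label{sect_bergman}

In this section, we give a test for convexity, a formula for volumes in rank four, and a way to specify a rank-four matroid.

Let $M$ be a matroid of rank $d+1$ on $E$, and write $\ee_S:=\sum_{e\in S}\ee_e$ for $S\subseteq E$. The \emph{Bergman fan} $\Sigma_M\subset\RR^E/\RR\ee_E$ has a cone spanned by $\ee_{G_1},\ldots,\ee_{G_i}$ for each chain $G_1\subsetneq\cdots\subsetneq G_i$ of nonempty proper flats. It is unimodular, and it is balanced with all weights equal to one. A \emph{flag of} $w\in|\Sigma_M|$ is a maximal chain $G_1\subsetneq\cdots\subsetneq G_d$ whose cone contains $w$.

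We always represent $w$ by the vector with $\min_ew_e=0$. For a subset $S$ and a nonempty flat $G$, set
$$
w(S):=\sum_{e\in S}w_e,\qquad w_G:=\min_{e\in G}w_e.
$$
These functions are linear on each cone. Their values at $\ee_{G'}$ are $|S\cap G'|$ and the indicator of $G\subseteq G'$, respectively. Let $x_G$ be the function that is linear on each cone, equals $1$ at $\ee_G$, and vanishes on the other rays.

The Chow ring $A(M)$ is the ring of piecewise polynomial functions on $\Sigma_M$ modulo the ideal generated by linear functions. We use the same letter for a function and its class. The class $H$ of $w_e=\sum_{G\ni e}x_G$ does not depend on $e$, and $(H^d)=1$ (see \cite[\S5]{AHK}). Intersection numbers of functions that are linear only on a refinement of $\Sigma_M$ are computed on any common unimodular refinement.

A function on $|\Sigma_M|$ is \emph{convex} if it is the restriction of a maximum of finitely many linear forms on $\RR^E/\RR\ee_E$. When the slopes are integral, intersection numbers of convex functions are the stable intersection numbers of $\Sigma_M$ with their corner loci \cite{AR,Katz}. If a convex function is linear on the cones of $\Sigma_M$, then its sum with any ample class is ample. We need the following known result (see also \cite{Ross}).

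\begin{theorem}[{\cite[Theorem~8.8]{AHK}, \cite[Theorem~1.6]{ADH}, \cite[Theorem~8.3]{EHL}}]\label{thm_lorentzian}
If $\psi_1,\ldots,\psi_p$ are convex functions on $|\Sigma_M|$, then the polynomial $\big((t_1\psi_1+\cdots+t_p\psi_p)^d\big)$ is Lorentzian.
\end{theorem}

The next notion models the order of vanishing of an ideal generated by products of linear forms.

\begin{definition}
A function on $|\Sigma_M|$ is \emph{monomial of degree at most $a$} if it is the minimum of finitely many functions $\sum_ec_ew_e$ with $c_e\in\QQ_{\ge0}$ and $\sum_ec_e\le a$.
\end{definition}

\begin{remark}\label{rem_monomial}
Monomial functions are closed under nonnegative rational linear combinations, with degrees combining linearly. Those of degree at most $a$ are closed under finite minima. If $\mu$ is monomial of degree at most $a\in\QQ$, then $aH-\mu$ is convex. Indeed, since $\min_{e'}w_{e'}=0$, we may replace $\sum c_ew_e$ by $\min_{e'}\big(\sum c_ew_e+(a-\sum c_e)w_{e'}\big)$. All coefficient sums then equal $a$, and $aw_e-\mu$ is a maximum of linear forms on $\RR^E/\RR\ee_E$.
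\end{remark}

For the rest of this section, $M$ has rank four. A \emph{node} is a $3$-flat $\nu$ together with a decomposition $\nu=\ell\cup\ell'$ into two $2$-flats with a common element $g$. We set
$$
y_\nu:=\min(x_g,x_\nu),\qquad\zeta_\nu:=x_\nu-y_\nu,\qquad\eta_\nu:=\min(w_g,\,w_\ell+w_{\ell'}).
$$
The function $\eta_\nu$ is monomial of degree at most $2$, and
\begin{equation}\label{eq_node}
\eta_\nu=w_\ell+w_{\ell'}-\zeta_\nu.
\end{equation}
To see this, evaluate $w_\ell+w_{\ell'}-w_g$ on the rays. It equals $x_\nu-x_g$ on the cones with $G_3=\nu$, and it is nonpositive on the other cones. So its positive part is $\zeta_\nu$.

Part (i) of the next lemma is the usual formula for a blow-up of $\PP^3$ along points and lines. Eur \cite{Eur} gives a volume formula in all ranks.

\begin{lemma}\label{lem_volume}
Let $\psi=aH-\sum_\ell\mu_\ell x_\ell-\sum_P\mu_Px_P$, where $\ell$ runs over the $2$-flats and $P$ over the $3$-flats. Then:
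\begin{enumerate}[\rm (i)]
\item We have
$$
(\psi^3)=a^3-\sum_\ell\big(3a\mu_\ell^2-2\mu_\ell^3\big)+\sum_P\Delta_P,\qquad\Delta_P:=-\mu_P^3+\sum_{\ell\subset P}\big(3\mu_P\mu_\ell^2-2\mu_\ell^3\big).
$$
\item Let $\mathcal N$ be a set of nodes $\nu=\ell\cup\ell'$ with distinct underlying flats, each satisfying $\mu_\ell+\mu_{\ell'}-\mu_\nu=z$. Then $\big((\psi-z\sum_{\nu\in\mathcal N}y_\nu)^3\big)=(\psi^3)+|\mathcal N|\,z^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use $H=\sum_{G\ni e}x_G$ for various $e$, and the vanishing of $x_Gx_{G'}$ for incomparable flats. Let $\ell\subset P$, and let $k_\ell$ be the number of $3$-flats containing $\ell$. Choosing $e\notin P$, then $e\in P\setminus\ell$, then $e\in\ell$, we get
$$
x_PH=0,\qquad x_\ell H=x_\ell x_P,\qquad x_\ell^2=-x_\ell\big(x_e+(k_\ell-1)H\big).
$$
Thus $x_\ell H^2=x_\ell x_P^2=0$. Also $x_\ell x_e$ is independent of $e\in\ell$, so $x_\ell x_e^2=0$. Since $(x_ex_\ell x_P)=1$, it follows that $(x_\ell^2H)=(x_\ell^2x_P)=-1$ and $(x_\ell^3)=2(k_\ell-1)$.

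Now take distinct $e,e'\in P$. Multiplying $x_P\sum_{G\ni e}x_G=0$ by $x_{e'}$ gives $(x_P^2x_{e'})=-1$. Multiplying it by $x_P$ then gives $(x_P^3)=1$. The formula follows by expanding $\psi^3$.

\smallskip
(ii) The function $y_\nu$ is supported on the two maximal cones that contain $\ee_g$ and $\ee_\nu$. Given $\psi_1,\psi_2\in A^1(M)$, we can represent $\psi_1$ by a function vanishing on the first cone and $\psi_2$ by one vanishing on the second. Hence $(y_\nu\psi_1\psi_2)=0$. The relation $\ee_\ell+\ee_{\ell'}=\ee_g+\ee_\nu$ gives
$$
(x_gx_\nu\psi_1)=\psi_1(\ee_\ell)+\psi_1(\ee_{\ell'})-\psi_1(\ee_g)-\psi_1(\ee_\nu).
$$
From $(x_g-y_\nu)(x_\nu-y_\nu)=0$, we obtain $(y_\nu^2\psi_1)=-(x_gx_\nu\psi_1)$. In particular, $(y_\nu^2\psi)=z$ and $(y_\nu^3)=\big(y_\nu^2(x_g+x_\nu)\big)=2$. Since $y_\nu y_{\nu'}=0$ for $\nu\ne\nu'$, each node contributes $3z^3-2z^3=z^3$.
\end{proof}

We specify matroids through the following standard criterion.

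\begin{lemma}\label{lem_criterion}
Let $\cL$ and $\cP\ne\varnothing$ be families of proper subsets of $E$, each with at least three elements, such that no member of $\cP$ lies in a member of $\cL$. Assume:
\begin{enumerate}[\rm (a)]
\item Two members of $\cL$ share at most one element.
\item If $\ell\in\cL$ and $P\in\cP$, then $\ell\subset P$ or $|\ell\cap P|\le1$.
\item The intersection of two members of $\cP$ has at most two elements or belongs to $\cL$.
\item Two members of $\cL$ that meet lie in a common member of $\cP$.
\end{enumerate}
Then there is a rank-four matroid on $E$ whose $2$-flats are the members of $\cL$ and the pairs lying in none of them. Its $3$-flats are the members of $\cP$, together with those sets of the following two forms that lie in no member of $\cP$: the sets $\ell\cup\{e\}$ with $\ell\in\cL$ and $e\notin\ell$, and the triples that meet each member of $\cL$ at most once.
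\end{lemma}
\begin{proof}
By (a), each pair lies in a unique listed $2$-flat. By (b) and (d), a listed $3$-flat contains the $2$-flat through any two of its elements. Let $S$ be a triple that lies in no $2$-flat. If $S$ lies in a member of $\cP$, then by (b) and (c) it lies in no other listed $3$-flat. Otherwise, by (d), at most one member of $\cL$ meets $S$ twice, and again $S$ lies in exactly one listed $3$-flat. After adding $\varnothing$, the singletons, and $E$, the listed sets are therefore closed under intersection, and the sets covering a given one partition its complement. These are the flat axioms.
\end{proof}

\section{Matroids with many lines in the fibers of a net}\label{sect_config}

In this section, we carry out the construction sketched in the introduction. In the definition below, (C1) describes the net, (C2) and (C3) describe the pencil, (C4) prescribes which of the new lines meet, and (C5) and (C6) prescribe how they meet the two base loci.

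\begin{definition}\label{def_config}
A \emph{configuration} consists of the following finite data.
\begin{enumerate}[\rm (C1)]
\item Disjoint sets $X_1,X_2,X_3$ of size $K$. We put $Q:=X_1\times X_2\times X_3$.

\item A matroid $M_0$ of rank two or four on $T=\bigsqcup_{\omega\in\Omega}T_\omega$, where $m:=|\Omega|\ge2$ and each $T_\omega$ has size $\phi$. Every $2$-flat has at least three elements. Every flat of rank at most three either lies in one $T_\omega$ or meets all $T_\omega$ in the same number of elements.

\item A map $f:Q\to T$ that separates any two points agreeing in exactly two coordinates, and such that each $f^{-1}(T_\omega)$ is a box $Y_1\times Y_2\times Y_3$ with $|Y_i|=s$. For $p\in Q$, we put $\widehat p:=\{p_1,p_2,p_3,f(p)\}$.

\item A simple bipartite graph on $U\sqcup V$ with $N$ vertices, all of degree at least three, whose edges are partitioned into \emph{stars}. A star has a center in $U$ and one or two edges. A vertex outside a star is adjacent to at most one vertex of that star. We write $n_i$ for the number of stars with $i$ edges.

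\item Pairwise disjoint sets $Q_v\subset Q$ of size $K$, for $v\in U\sqcup V$. For each $v$, the sets $\widehat p$ with $p\in Q_v$ are pairwise disjoint. If $p\in Q_u$ and $p'\in Q_v$ with $u\in U$ and $v\in V$, then $|\widehat p\cap\widehat{p'}|\le1$.

\item For each vertex $v$, a set $\cB_v$ of $\beta$ many $2$-flats of $M_0$. Each of them meets every $T_\omega$ once and is disjoint from $f(Q_v)$, and any two of them span a flat of rank four. We have $\cB_u\cap\cB_v=\varnothing$ for $u\in U$ and $v\in V$. If $n_2>0$, then $\beta=0$.
\end{enumerate}
\end{definition}

Fix a configuration. Let $E$ be the disjoint union of $X_1,X_2,X_3,T$, the set of edges of the graph, and a set of new elements $g_{v,B}$, one for each vertex $v$ and each $B\in\cB_v$. For a vertex $v$ and a flat $G$ of $M_0$, define
$$
Z_v:=\{\text{edges at }v\}\cup\{g_{v,B}\mid B\in\cB_v\},\qquad\overline G:=G\cup\{g_{v',B}\mid v'\in U\sqcup V,\ B\in\cB_{v'},\ B\subseteq G\}.
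$$
Let $\cL$ consist of the sets $Z_v$ and the sets $\overline\ell$, where $\ell$ is a $2$-flat of $M_0$. Let $\cP$ consist of the sets of the following four types:
\begin{enumerate}[\qquad\rm (I)]
\item $\overline G$, where $G$ is a $3$-flat of $M_0$;
\item $P_p$ for $p\in Q$, where $P_p:=\widehat p\cup Z_v$ if $p\in Q_v$, and $P_p:=\widehat p$ if $p$ lies in no $Q_v$;
\item $Z_\sigma:=\bigcup_{v\in\sigma}Z_v$, where $\sigma$ is the vertex set of a star;
\item $Z_v\cup\overline B$, where $B\in\cB_v$.
\end{enumerate}

\begin{proposition}\label{prop_matroid}
The families $\cL$ and $\cP$ satisfy the hypotheses of Lemma~\ref{lem_criterion}.
\end{proposition}
\begin{proof}
We have $\overline G\cap\overline{G'}=\overline{G\cap G'}$. The set $Z_u\cap Z_v$ is empty unless $uv$ is an edge, in which case it is $\{uv\}$. The set $Z_v\cap\overline\ell$ is empty unless $\ell\in\cB_v$, in which case it is $\{g_{v,\ell}\}$. This gives (a) and (d).

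For (b), we show that a member of $\cL$ meets a member of $\cP$ at most once, apart from the containments visible in the definitions. First consider $\overline\ell$.
\begin{itemize}
\item It meets $\overline G$ at most once unless $\ell\subset G$.
\item It can meet $P_p$ only in $f(p)$ and, if $p\in Q_v$, in $g_{v,\ell}$. Both cannot occur, because the members of $\cB_v$ avoid $f(Q_v)$.
\item It meets $Z_\sigma$ at most once, because $\ell\in\cB_v$ for at most one $v\in\sigma$.
\item For $\ell\ne B$, it can meet $Z_v\cup\overline B$ only in $\ell\cap B$ and in $g_{v,\ell}$. Both cannot occur, because distinct members of $\cB_v$ are disjoint.
\end{itemize}
Now consider $Z_v$.
\begin{itemize}
\item It meets $\overline G$ at most once, because $G$ contains at most one member of $\cB_v$.
\item It meets $P_p$ at most once unless $p\in Q_v$, by (a).
\item It meets $Z_\sigma$ at most once unless $v\in\sigma$, by (C4).
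\item For $u\ne v$, it can meet $Z_u\cup\overline B$ only in $uv$ and in $g_{v,B}$. Both cannot occur, because $\cB_u\cap\cB_v=\varnothing$ for adjacent vertices.
\end{itemize}

For (c), let $P\ne P'$ be members of $\cP$. Suppose first that $P'$ has type (IV) or comes from a one-edge star. Then $P'=\ell\cup\ell'$ for two intersecting members of $\cL$, and by the lists above $P$ does not contain both. By (b), the set $P\cap P'$ is $\ell$, is $\ell'$, or has at most two elements.

Suppose next that $P'=Z_\sigma$ for a two-edge star, so that $\beta=0$. Then $P'$ misses the sets of type (I). It meets $P_p$ in $Z_v\cap P'$ if $p\in Q_v$, and not at all if $p$ lies in no $Q_v$. Let $P=Z_{\sigma'}$. If $\sigma\cap\sigma'=\varnothing$, then $P\cap P'$ consists of the edges joining the center of one star to a leaf of the other, and by (C4) there are at most two. Otherwise, (C4) shows that $\sigma\cap\sigma'$ is a single vertex $v$ and that no edge joins $\sigma\setminus v$ to $\sigma'\setminus v$. Hence $P\cap P'=Z_v$.

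Only types (I) and (II) remain. Two sets of type (I) meet in $\overline{G\cap G'}$, which has at most one element or lies in $\cL$. The set $\overline G\cap P_p$ contains at most $f(p)$ and one element $g_{v,B}$. Finally, consider $P_p\cap P_{p'}$. If $p$ and $p'$ lie in the same $Q_v$, it equals $Z_v$ by (C5). If they belong to adjacent vertices, it consists of one edge and at most one more element, again by (C5). In all other cases it equals $\widehat p\cap\widehat{p'}$, which has at most two elements by (C3).
\end{proof}

Let $M$ be the resulting matroid. Its restriction to $T$ is $M_0$. Write $x_p:=x_{P_p}$, and define
$$
\mu_D:=\min_iw(X_i),\qquad\mu_F:=\min_\omega w(T_\omega),\qquad D:=KH-\mu_D,\qquad F:=\phi H-\mu_F.
$$
Both $D$ and $F$ are convex by Remark~\ref{rem_monomial}.

\begin{lemma}\label{lem_DF}
The following statements hold:
\begin{enumerate}[\rm (i)]
\item $\mu_D=\sum_{p\in Q}x_p$.
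\item $\mu_F$ is linear on each cone of $\Sigma_M$, and on each cone at most one of the functions $\tau_\omega:=w(T_\omega)-\mu_F$ is nonzero.
\item $F^2=0$, $(D^3)=0$, and $(D^2F)=K^2\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The only proper flats that meet all three sets $X_i$ are the $P_p$. So both sides vanish on a cone unless $G_3=P_p$ for some $p$. In that case $G_3$ meets each $X_i$ once and $G_2$ misses some $X_i$, whence $\mu_D=x_p$.

(ii) Given a flag, the nonempty sets $G_i\cap T$ that lie in a single $T_\omega$ are nested, so they all lie in the same $T_{\omega_0}$. By (C2), every $\omega\ne\omega_0$ attains the minimum defining $\mu_F$ on the whole cone.

(iii) The class $F$ is represented by each $\tau_\omega$, and $\tau_\omega\tau_{\omega'}=0$ for $\omega\ne\omega'$. Thus $F^2=0$. Choosing $\omega$ with $f(p)\notin T_\omega$ gives $Fx_p=0$. By the proof of Lemma~\ref{lem_volume}, we get $(D^3)=K^3-|Q|=0$ and $(D^2F)=K^2(H^2F)=K^2\phi$.
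\end{proof}

The flats of type (IV), and the flats $Z_\sigma$ of one-edge stars, are nodes. Put $\zeta_\sigma:=\zeta_{Z_\sigma}$ for a one-edge star and $\zeta_\sigma:=x_{Z_\sigma}$ for a two-edge star. For a rational number $0<\varepsilon\le1$, define
$$
\Psi:=\sum_vw_{Z_v}-\sum_\sigma\zeta_\sigma,\qquad\Xi:=\Psi-\sum_v\sum_{p\in Q_v}x_p-\sum_{\nu\text{ of type (IV)}}\zeta_\nu,
$$
and
$$
L:=D+mF-\varepsilon\,\Xi.
$$
The class $\Xi$ plays the role of the exceptional divisor over the union of the lines $Z_v$.

\begin{proposition}\label{prop_numbers}
Set $A:=K^2\phi$, $A':=N(\phi-\beta)$, and $c:=2n_1+4n_2-N(2K-2+\beta)$. Then
$$
(FD^2)=(FLD)=A,\qquad(FL^2)=A-A'\varepsilon^2,
$$
$$
(LD^2)=mA,\qquad(L^2D)=2mA,\qquad(L^3)=3m\,(A-A'\varepsilon^2)+c\,\varepsilon^3.
$$
In particular, $(L^3)(FD^2)-3(FL^2)(LD^2)=cA\varepsilon^3$.
\end{proposition}
\begin{proof}
It suffices to prove that
\begin{equation}\label{eq_cubic}
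\big((t_1D+t_2F-z\,\Xi)^3\big)=3At_1^2t_2-3A't_2z^2+cz^3.
\end{equation}
For $z=0$, this is Lemma~\ref{lem_DF}(iii). In general, write $t_1D+t_2F-z\,\Xi=\psi-z\sum_\nu y_\nu$, where $\nu$ runs over the $n_1+N\beta$ nodes named above. Then $\psi$ is as in Lemma~\ref{lem_volume}, with $a=Kt_1+\phi t_2$ and $\mu_{Z_v}=z$.

The variable $z$ enters Lemma~\ref{lem_volume}(i) only through the flats $Z_v$ and the $3$-flats containing them. The flats $Z_v$ contribute $-N(3az^2-2z^3)$. The $3$-flats contribute as follows.
$$
\begin{array}{l|c|c|c}
P&\text{number}&\mu_P&\Delta_P-\Delta_P|_{z=0}\\\hline
Z_v\cup\{e\}& &z&0\\
P_p,\ p\in Q_v&NK&t_1&3t_1z^2-2z^3\\
Z_\sigma,\ \text{one edge}&n_1&z&z^3\\
Z_\sigma,\ \text{two edges}&n_2&2z&4z^3\\
Z_v\cup\overline B&N\beta&t_2&3t_2z^2-2z^3
\end{array}
$$
Since $\mu_{\overline B}=t_2$, each of our nodes satisfies $\mu_\ell+\mu_{\ell'}-\mu_\nu=z$. So Lemma~\ref{lem_volume}(ii) adds $(n_1+N\beta)z^3$. Summing all contributions gives \eqref{eq_cubic}.
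\end{proof}

It remains to decide when $L$ is convex. Put $\rho_p:=1-\varepsilon$ if $p$ lies in some $Q_v$, and $\rho_p:=1$ otherwise. Then $L=(K+m\phi)H-\mu_L$, where
\begin{equation}\label{eq_muL}
\mu_L=\Theta+\mu_F+\varepsilon\Psi-\varepsilon\sum_{\nu\text{ of type (IV)}}\zeta_\nu,\qquad\Theta:=(m-1)\mu_F+\sum_{p\in Q}\rho_px_p.
\end{equation}
The next lemma says that the members of the pencil absorb the base points of the net. This leaves degree $K-3s$ available for the lines $Z_v$.

\begin{lemma}\label{lem_theta}
The function $\Theta$ is monomial of degree at most $(m-1)\phi+3s$.
\end{lemma}
\begin{proof}
Fix $\omega$, write $f^{-1}(T_\omega)=Y_1\times Y_2\times Y_3$, and set $Y:=Y_1\cup Y_2\cup Y_3$. Let $\Theta_\omega$ be the sum of the terms $\rho_px_p$ over this box. Consider the functions
$$
w(Y_i)\quad(i=1,2,3)\qquad\text{and}\qquad\rho_p\,w_{P_p}+w\big(Y\setminus\{p_1,p_2,p_3\}\big)\quad(p\text{ in the box}).
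$$
They are monomial of degree at most $3s$. Evaluating on rays shows that each is at least $\Theta_\omega$. If $G_3=P_p$ with $p$ in the box, then the function indexed by $p$ equals $\Theta_\omega$ on the cone. For any other flag, $G_3$ misses some $Y_i$, and $w(Y_i)=0=\Theta_\omega$ on the cone. So $\Theta_\omega$ is the minimum of these functions.

Evaluating on rays also gives $\tau_\omega\ge\Theta_\omega\ge0$. Hence
$$
\Theta_\omega+w(T\setminus T_\omega)=\Theta_\omega+(m-1)\mu_F+\sum_{\omega'\ne\omega}\tau_{\omega'}\;\ge\;\Theta.
$$
By Lemma~\ref{lem_DF}(ii), on each cone equality holds for some $\omega$. Thus $\Theta$ is the minimum over $\omega$ of the left-hand sides.
\end{proof}

Both of our configurations use the following source of transversals.

\begin{remark}\label{rem_transversals}
Let $J$ be a finite vector space of odd characteristic, with a nonzero linear form $\pi$. Set
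$$
J_U:=\{(a,b)\in J^2\mid\pi(a)=\pi(b)=0\},\qquad J_V:=\{(a,b)\in J^2\mid\pi(a)=1,\ \pi(b)=-1\}.
$$
The sets $C_{a,b}:=\{(z+a,z+b,z)\mid z\in J\}$ are pairwise disjoint, and distinct points of one $C_{a,b}$ share no coordinate. A point of $C_{a,b}$ with $(a,b)\in J_U$ and a point of $C_{a',b'}$ with $(a',b')\in J_V$ agree in at most one coordinate. Indeed, $\pi$ takes equal values on the three coordinates of the first point, and distinct values on those of the second.
\end{remark}

\section{Failure of the reverse Khovanskii--Teissier inequality}\label{sect_failure}

In this section, we prove Theorem~\ref{thmA} and Corollary~\ref{corB}. We use a configuration with $n_1=\beta=0$. Then $L$, $D$, and $F$ are linear on the cones of $\Sigma_M$, so they lie in the Chow ring $A(M)$ itself.

\begin{proposition}\label{prop_rank_four}
There are a matroid $M$ of rank four and convex classes $L,D,F\in A^1(M)$ with $F^2=0$, $D^3=0$, and
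$$
(L^3)(FD^2)\;>\;3\,(FL^2)(LD^2)\;>\;0.
$$
\end{proposition}
\begin{proof}
Let $X_1,X_2,X_3$ be copies of $J=\FF_3^9$, so that $K=3^9$. Let $T$ be a copy of $Q$, partitioned into singletons. Let $f$ be the identity, and let $M_0$ be the uniform matroid of rank two on $T$. Then (C1)--(C3) hold with $\phi=s=1$ and $m=K^3$.

Let $U:=\FF_3^{15}$ and $V:=\FF_3^{15}\times\{+,-\}$. For each $u\in U$ and each $\alpha\in\{0,1\}^{15}$, take a star with center $u$ and leaves $(u+\alpha,+)$ and $(u-\alpha,-)$. These stars are edge-disjoint, and our graph is their union. Suppose that $u'$ is adjacent to both leaves of such a star. Then $u'+\alpha'=u+\alpha$ and $u'-\alpha''=u-\alpha$ for some $\alpha',\alpha''\in\{0,1\}^{15}$. This gives $\alpha'+\alpha''=2\alpha$ in $\FF_3^{15}$, which forces $\alpha'=\alpha''=\alpha$ and $u'=u$. So (C4) holds with $N=3^{16}$, $n_1=0$, and $n_2=6^{15}$.

The sets $J_U$ and $J_V$ of Remark~\ref{rem_transversals} have $3^{16}$ elements each. Choose injections $U\to J_U$ and $V\to J_V$, and let $Q_v$ be the set $C_{a,b}$ assigned to $v$. Then (C5) holds. Finally, take $\beta=0$. We obtain
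$$
c=4\cdot6^{15}-3^{16}(2\cdot3^9-2)=3^{15}\,(131072-118092)>0.
$$

We claim that $\Psi$ is monomial of degree at most $N$. For an edge $uv$ of a star $\sigma$, put $\delta_{uv}:=w_{Z_u}+w_{Z_v}-w_{uv}$. Its value at $\ee_G$ is $1$ if $G=Z_\sigma$, is $-1$ if $G$ contains $uv$ but neither $Z_u$ nor $Z_v$, and is $0$ otherwise. In particular, $\delta_{uv}\le\zeta_\sigma$.

Consider a flag with $G_3=Z_\sigma$, and let $u$ be the center of $\sigma$. If $G_2=Z_u$, choose an edge $uv$ of $\sigma$ outside $G_1$. Otherwise, choose an edge $uv$ of $\sigma$ outside $G_2$, which is possible because the two edges span $Z_u$. In both cases $\delta_{uv}=\zeta_\sigma$ on the cone. At most one $\zeta_\sigma$ is nonzero on any cone, so $\sum_\sigma\zeta_\sigma=\max\big(0,\max_{uv}\delta_{uv}\big)$. Therefore $\Psi$ is the minimum of $\sum_vw_{Z_v}$ and the functions
$$
w_{uv}+\sum_{v'\ne u,v}w_{Z_{v'}},
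$$
which proves the claim.

Take $\varepsilon=1/N$. By \eqref{eq_muL} and Lemma~\ref{lem_theta}, the function $\mu_L$ is monomial of degree at most $(m+2)+1+1\le K+m$. So $L$ is convex by Remark~\ref{rem_monomial}. The remaining assertions follow from Lemma~\ref{lem_DF} and Proposition~\ref{prop_numbers}.
\end{proof}

We pass to higher rank by taking products.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Say that convex classes $L,D,F$ in the Chow ring of a matroid of rank $d+1$ form a \emph{block of type $(k,d-k)$} if $F^{k+1}=D^{d-k+1}=0$ and the four numbers in \eqref{eq_rkt} are positive. Let $\varrho$ be the left side of \eqref{eq_rkt} divided by the right side. In terms of the divided powers $L^{[i]}=L^i/i!$, we have
$$
\varrho=\frac{(L^{[d]})\,(F^{[k]}D^{[d-k]})}{(F^{[k]}L^{[d-k]})\,(L^{[k]}D^{[d-k]})}.
$$
Proposition~\ref{prop_rank_four} gives a block of type $(1,2)$ with $\varrho=\varrho_0>1$. Exchanging $D$ and $F$ gives a block of type $(2,1)$ with the same ratio. On a matroid of rank two, the triples $(L,D,F)=(H,0,H)$ and $(H,H,0)$ are blocks of types $(1,0)$ and $(0,1)$ with $\varrho=1$.

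Suppose that we are given blocks on matroids $M_1$ and $M_2$ whose ground sets $E_1$ and $E_2$ share exactly one element. Let $M$ be their parallel connection. Its flats are the sets $G$ such that $G\cap E_i$ is a flat of $M_i$ for $i=1,2$. Hence the lattice isomorphism
$$
\RR^{E_1\cup E_2}/\RR\ee_{E_1\cup E_2}\;\longrightarrow\;\RR^{E_1}/\RR\ee_{E_1}\times\RR^{E_2}/\RR\ee_{E_2}
$$
identifies $\Sigma_M$ with a refinement of $\Sigma_{M_1}\times\Sigma_{M_2}$. The sums of pullbacks $L_1+L_2$, $D_1+D_2$, $F_1+F_2$ form a block on $M$, and the types add. By the vanishing conditions, each of the four numbers in $\varrho$ is the product of the corresponding numbers for $M_1$ and $M_2$. So $\varrho$ is multiplicative.

Put $r_2:=\min(r,k-r)$ and $r_1:=r-r_2$. Then $r_1+2r_2\le k$ and $2r_1+r_2=\max(r,3r-k)\le d-k$. Combine $r_1$ blocks of type $(1,2)$, $r_2$ blocks of type $(2,1)$, and as many blocks of types $(1,0)$ and $(0,1)$ as needed. The result is a block of type $(k,d-k)$ with $\varrho=\varrho_0^r$. Fix $1<\gamma<\varrho_0$. Adding a small multiple of an ample class to $L$, $D$, and $F$ makes them ample and keeps $\varrho>\gamma^r$.
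\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Take a block of type $(1,d-1)$ with $\varrho>1$, and extend $L,D,F$ to convex functions on $\RR^E/\RR\ee_E\cong\RR^n$, where $n=|E|-1$. Add a small multiple of $H$ to each, and rescale to make the slopes integral. We still have $\varrho>1$. The corner loci $\Lambda_1,\Lambda_2,\Lambda_3$ contain the standard tropical hyperplane as a summand, so they are positive tropical divisors.

Let $\Gamma$ be the diagonal image of $\Sigma_M$ in $(\RR^n)^3$. It is the Bergman fan of a parallel extension of $M$, and
$$
{\rm tvol}_{\Gamma,\underline\Lambda}=\big((t_1L+t_2D+t_3F)^d\big).
$$
This polynomial is Lorentzian by Theorem~\ref{thm_lorentzian}. Its coefficients violate \eqref{eq_rkt}, which is a closed condition invariant under scaling. We conclude by Theorem~\ref{thm_rkt}.
\end{proof}

\section{Sharp inequalities in rank four}\label{sect_sharp}

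In this section, we prove Theorem~\ref{thmC}. For the classes of Proposition~\ref{prop_numbers}, the inequality $R_3\ge1$ says, to first order, that $c\,\varepsilon\le mA'$. The example of Section~\ref{sect_failure} is far from this bound. To approach it, we arrange the lines $Z_v$ like the two rulings of a quadric, and we make each of them meet many base lines of the pencil.

\begin{proposition}\label{prop_efficient}
There is a sequence of configurations and of numbers $\varepsilon$ for which $L$ is convex and
$$
\frac{A'\varepsilon^2}{A}\longrightarrow0,\qquad\frac{c\,\varepsilon}{mA'}\longrightarrow1.
$$
\end{proposition}
\begin{proof}
We divide the proof into three steps.

\smallskip
{\sc Step 1:} \emph{The configuration.}
Let $\kappa\ge5$ be a prime, let $q:=\kappa^3$, and let $\Omega:=\FF_q$, so that $m=q$. Fix a bijection $\omega\mapsto(\omega_1,\omega_2,\omega_3)$ from $\Omega$ to $\{1,\ldots,\kappa\}^3$. Let $J$ be a vector space over $\FF_{q^2}$ of large finite cardinality $j$, and put $W:=J\oplus\FF_{q^2}$.

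Let $X_1,X_2,X_3$ be copies of $\Omega\times J$, so that $K=qj$. Regard $T:=\Omega\times W$ as an affine space over $\FF_q$, and let $M_0$ be its affine matroid truncated to rank four. Put $T_\omega:=\{\omega\}\times W$. Then (C2) holds with $\phi=q^2j$.

With the notation of Remark~\ref{rem_transversals}, let $U:=J_U$ and $V:=J_V$. Both sets have $R:=j^2/q^4$ elements. Take the complete bipartite graph, with each edge forming its own star. Then (C4) holds with $N=2R$, $n_1=R^2$, and $n_2=0$.

Put $o_v:=0\in W$ for $v\in U$, and $o_v:=(0,1)\in W\setminus J$ for $v\in V$. For a vertex $v=(a,b)$, let $Q_v$ consist of the points
$$
p=\big((\omega,z+a),\,(\omega,z+b),\,(\omega,z)\big),\qquad\omega\in\Omega,\ z\in J,
$$
and set $f(p):=(\omega,\,z+a+b+o_v)$. Then $f$ maps $Q_v$ bijectively onto $\Omega\times(J+o_v)$. Together with Remark~\ref{rem_transversals}, this gives (C5). If two of these points agree in exactly two coordinates, then their vertices lie on the same side of the graph. They are separated by $f$, since $z+a+b=(z+a)+(z+b)-z$.

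For $\omega\in\Omega$, consider the box with sides $Y_i:=\{(\omega',z)\in X_i\mid\omega'_i=\omega_i\}$, each of size $s=\kappa^2j$. These boxes partition $Q$, and the values of $f$ chosen so far send the box of $\omega$ into $T_\omega$. A point agrees in two coordinates with $3(s-1)<\phi$ other points of its box. So we can extend $f$, one point at a time, to a map satisfying (C3).

Finally, fix $\theta\in\FF_{q^2}\setminus\FF_q$, and let $\cB_v$ consist of the affine lines
$$
\big\{\big(\omega,\,(\theta+\omega)\xi+o_v\big)\;\big|\;\omega\in\Omega\big\},\qquad\xi\in W\setminus J.
$$
Each meets every $T_\omega$ once and avoids $\Omega\times(J+o_v)$. Such a line determines $\xi$ and $o_v$, so $\cB_u\cap\cB_v=\varnothing$ for $u\in U$ and $v\in V$. The members of $\cB_v$ indexed by $\xi\ne\xi'$ are skew, because $(1,\xi)$, $(1,\xi')$, and $(0,\theta(\xi-\xi'))$ are linearly independent over $\FF_q$. Thus (C6) holds with $\beta=\phi-j$.

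\smallskip
{\sc Step 2:} \emph{Convexity.}
Set
$$
\varepsilon:=\frac{K-3s}{R+2+m\phi},
$$
which lies in $(0,1]$ for large $j$. For each maximal cone, we find a monomial function of degree at most $K+m\phi$ that is at least $\mu_L$ everywhere and equals $\mu_L$ on that cone. Then $\mu_L$ is the minimum of these functions, and $L$ is convex by Remark~\ref{rem_monomial}.

Fix a flag $G_1\subset G_2\subset G_3$. The flat $G_3$ contains $Z_v$ for at most one vertex $v$ on each side of the graph. Choose an edge $uv$ whose endpoints include all such vertices. Every other $Z_{v'}$ meets $G_3$ at most once. So the edges in $G_3$ that avoid $u$ and $v$ form a matching. Since $R\ge3$, the graph with $u$ and $v$ deleted has a perfect matching $S$ disjoint from $G_3$.

By \eqref{eq_node}, each edge $e=u'v'$ satisfies $w_e\ge\eta_e=w_{Z_{u'}}+w_{Z_{v'}}-\zeta_e$, where we index a one-edge star and its node by the edge. Summing over $S$ gives
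\begin{equation}\label{eq_matching}
\eta_{uv}+w(S)\;\ge\;\Psi.
\end{equation}
Equality holds on our cone, where $w(S)=0$ and $\Psi=w_{Z_u}+w_{Z_v}-\zeta_{uv}$.

If $G_3$ is not of type (IV), take the function $\Theta+\mu_F+\varepsilon\big(\eta_{uv}+w(S)\big)$. By \eqref{eq_muL} and \eqref{eq_matching}, it is at least $\mu_L$, with equality on our cone.

Suppose now that $G_3=\nu$ is of type (IV). Name the endpoints of our edge so that $\nu=Z_v\cup\overline B$. From \eqref{eq_node}, \eqref{eq_matching}, and $\zeta_{uv}\ge0$, we get
\begin{equation}\label{eq_meet}
\eta_\nu+w_{Z_u}+w(S)\;\ge\;\Psi+w_{\overline B}-\zeta_\nu.
\end{equation}
We also have
\begin{equation}\label{eq_pencil}
w(T\setminus B)\;\ge\;\mu_F-w_{\overline B}.
\end{equation}
It suffices to check \eqref{eq_pencil} at a ray $\ee_G$ with $i:=\mu_F(\ee_G)\ge1$. If $B\subseteq G$, it reads $m(i-1)\ge i-1$. Otherwise $|G\cap B|\le1$, and the left side is at least $mi-1\ge i$. Both \eqref{eq_meet} and \eqref{eq_pencil} are equalities on our cone, because $\zeta_{uv}=0$ there and $\nu\cap T=B$. So the function
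$$
\Theta+(1-\varepsilon)\mu_F+\varepsilon\big(w(T\setminus B)+\eta_\nu+w_{Z_u}+w(S)\big)
$$
is at least $\Theta+\mu_F+\varepsilon\Psi-\varepsilon\zeta_\nu\ge\mu_L$, with equality on our cone.

In both cases, Lemma~\ref{lem_theta} shows that the chosen function is monomial of degree at most
$$
m\phi+3s+\varepsilon\,(m\phi+R+2)=K+m\phi.
$$

\smallskip
{\sc Step 3:} \emph{The limit.}
We have $A'=2Rj$, $mA'=2RK$, and $c=2R\,(R-2K+2-\beta)$. Since $\varepsilon\le K/R$ and $s=K/\kappa$, we get
$$
\frac{A'\varepsilon^2}{A}\le\frac2R,\qquad\frac{c\,\varepsilon}{mA'}=\Big(1-\frac3\kappa\Big)\,\frac{R-2K+2-\beta}{R+2+m\phi}.
$$
For fixed $\kappa$, the number $R$ is quadratic in $j$, while $K$, $\beta$, and $\phi$ are linear in $j$. As $j\to\infty$, the two quantities therefore tend to $0$ and $1-3/\kappa$. Letting $\kappa\to\infty$, with $j$ large enough in terms of $\kappa$, finishes the proof.
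\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem~\ref{thmC}]
(i) For $\psi\in\{L,D,F\}$, consider the Gram matrix of $L,D,F$ for the form $\langle\psi_1,\psi_2\rangle:=(\psi\psi_1\psi_2)$. By Theorem~\ref{thm_lorentzian}, it has nonnegative entries and exactly one positive eigenvalue. So its determinant is nonnegative, and $\langle L,D\rangle^2\ge\langle L,L\rangle\langle D,D\rangle$. For $\psi=F$, the latter inequality is $R_2\ge1$. Expanding the determinant and using the same inequality gives
$$
2\langle L,D\rangle\langle L,F\rangle\langle D,F\rangle\;\ge\;\langle L,L\rangle\langle D,F\rangle^2+\langle D,D\rangle\langle L,F\rangle^2.
$$
For $\psi=D$, this yields $2a_1b_1b_0\ge2a_2b_0^2$, which is $R_1\ge1$. For $\psi=L$, together with the inequality of arithmetic and geometric means, it yields
$$
4a_2b_1b_2\;\ge\;3a_3b_1^2+a_1b_2^2\;\ge\;4\big(a_1a_3^3b_1^6b_2^2\big)^{1/4},
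$$
which is $R_3\ge1$.

\smallskip
(ii) One implication follows from (i). Conversely, a monomial that is always at least $1$ must be invariant under rescaling each of $L$, $D$, and $F$. This imposes three independent linear conditions on its six exponents. The monomials $R_1,R_2,R_3$ are invariant and multiplicatively independent, so ours equals $R_1^{e_1}R_2^{e_2}R_3^{e_3}$ for some real $e_i$. To see that $e_i\ge0$, it suffices to show that the direction of the vector $(\log R_1,\log R_2,\log R_3)$ can approach each of the three coordinate directions.

For the second direction, use Proposition~\ref{prop_efficient}, and put $\delta:=A'\varepsilon^2/A$. By Proposition~\ref{prop_numbers},
$$
R_1=1,\qquad R_2=\frac1{1-\delta},\qquad R_3=\frac1{1-\delta}\Big(1+\frac{c\,\varepsilon}{mA'}\cdot\frac{\delta}{3(1-\delta)}\Big)^{-3}.
$$
Along our sequence, $\log R_2=\delta+o(\delta)$ and $\log R_3=o(\delta)$.

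For the other two directions, take the Boolean matroid of rank four. Its Bergman fan has support $\RR^3$, and intersection numbers of support functions are normalized mixed volumes. Let $D$ be the standard triangle in the first two coordinates, and let $F$ be the unit segment in the third. Let $\delta>0$ be small and rational.

First let $L$ be the convex hull of the prism $D+F$ and the point $(0,0,1+\delta)$. Then all $b_i=1$, and the normalized volume of $t_1L+t_2D$ is
$$
3t_1(t_1+t_2)^2+\delta\big((t_1+t_2)^3-t_2^3\big).
$$
So $a_i=1+\delta/i$. This gives $\log R_1=\delta/2+O(\delta^2)$, $R_2=1$, and $\log R_3=O(\delta^2)$.

Next let $L$ be the part of the prism $D+F$ where the sum of the coordinates is at least $\delta$. Then $a_3=1-\delta^3/3$, and the other five numbers equal $1$. This gives $R_1=R_2=1$ and $R_3>1$.

\smallskip
(iii) For every real number $e$, we have
$$
\frac{3\,R_2^{\,e}\,(FL^2)(LD^2)}{(L^3)(FD^2)}=R_2^{\,e}\,\frac{a_1b_2}{a_3b_0}=R_1^{4/3}\,R_2^{\,e-1/3}\,R_3^{1/3}.
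$$
By (ii), this is always at least $1$ if and only if $e\ge1/3$.
\end{proof}

\end{document}
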